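\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sidon sets and typical symmetric operators]{Sidon sets, disjoint hypercyclic powers and typical symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Cardeccia: for a finite set $J$ of natural numbers, $J\cup\{0\}$ is Sidon exactly when some non weakly mixing operator $T$ on $\ell_1$ has disjoint hypercyclic powers $\{T^j:j\in J\}$. The Bayart--Matheron construction is replaced by one lemma on finite matrices and Baire's theorem. An operator that is symmetric for the form $\sum_n x(n)y(-n)$ is never weakly mixing, and a typical one of norm at most $2$ works for all such sets $J$ at once.
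\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a separable Banach space $X$ is hypercyclic if some vector has a dense orbit under $T$, and it is weakly mixing if $T\oplus T$ is hypercyclic. We refer to \cite{BayMat09,GroPer11} for the general theory. By a theorem of B\`es and Peris \cite{BesPer99}, the weakly mixing operators are those satisfying the Hypercyclicity Criterion. Herrero \cite{Her92} asked whether every hypercyclic operator is weakly mixing. De la Rosa and Read \cite{dlRRea09} found a counterexample, and Bayart and Matheron \cite{BayMat07,BayMat09Non} then produced counterexamples on the classical sequence spaces.

Disjoint hypercyclicity, introduced by Bernal-Gonz\'alez \cite{Ber07} and by B\`es and Peris \cite{BesPer07}, gives a scale of conditions stronger than hypercyclicity. For a finite set $J\subseteq\N$, the powers $\{T^j:j\in J\}$ are disjoint hypercyclic if, for some $x\in X$, the tuples $(T^{jm}x)_{j\in J}$, $m\in\N$, are dense in $X^J$. Herrero's problem can be posed for each $J$.

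\medskip
\textbf{Question.} Which finite sets $J$ allow $\{T^j:j\in J\}$ to be disjoint hypercyclic without $T$ being weakly mixing?
\medskip

Cardeccia \cite{Car24} proved that they are the sets for which $J\cup\{0\}$ is Sidon, and that the examples can be found on $\ell_1$ (Theorem \ref{main}). The hard part is the existence of the examples, which for $J=\{1\}$ already solves Herrero's problem. The proof in \cite{Car24}, the only one we know of, has two layers. The first is a theorem extracted from the proof of \cite[Theorem 1.6]{BayMat09Non}. It says that a certain perturbed forward shift, built from a $(\Delta_l)$-Sidon sequence and a controlled sequence of polynomials, is bounded and not weakly mixing. The second is an inductive construction of suitable sequences.

Our proof uses neither layer. Bayart and Matheron build an operator that is hypercyclic by design, and then have to prove that it is bounded and to construct a continuous bilinear form that obstructs weak mixing. We fix the form first, and consider only operators of norm at most $2$ that are symmetric for it. Boundedness and the failure of weak mixing are then automatic. By Baire's theorem, it remains to perturb one finite matrix so that one finite piece of orbit passes near prescribed points (Lemma \ref{key}). There is no inductive construction, and the only estimate needed is that a power of $m$ times $\theta^m$ tends to $0$ when $0<\theta<1$. The only theorems we quote are Baire's theorem and Birkhoff's transitivity theorem. The argument works without change on $\ell_p$ for $1\le p\le2$, and so on Hilbert space.

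Several ingredients come from earlier work. The obstruction in Proposition \ref{obstruction} is the argument behind Deddens' observation that $T\oplus T^*$ is not cyclic when $T$ has a real matrix (see \cite{Sal91}), and it is also the obstruction used in \cite{BayMat07,BayMat09Non}. The function $h$ in Lemma \ref{key} is a finite analogue of the functional constructed in those two papers. Baire category in a ball of operators, together with the device of attaching a fast shift to a finite matrix, appears in the work of Grivaux, Matheron and Menet \cite{GMM21} and of Li and Liao \cite{LiLia26}. They work in the whole ball, where the typical operator is weakly mixing. The proof of the easy implication is Cardeccia's, with its three cases merged into one. Our contribution is to run the category argument among symmetric operators, which Lemma \ref{key} makes possible.

Section \ref{prelim} contains the definitions and the basic facts on symmetric operators. In Section \ref{powers} we prove the characterization (Theorem \ref{main}), with a single operator serving all Sidon sets (Theorem \ref{existence}).

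\section{Preliminaries}\label{prelim}

Scalars may be real or complex, operators are linear and continuous, and $\N=\{1,2,\dots\}$. The letter $J$ always denotes a nonempty finite subset of $\N$, and $J_0:=J\cup\{0\}$. For an operator $T$ and sets $U,V$ we write
\[
N_T(U,V):=\{n\in\N: T^n(U)\cap V\ne\emptyset\}.
\]
Birkhoff's theorem \cite[Theorem 1.16]{GroPer11} says that an operator on a separable Fr\'echet space is hypercyclic if and only if $N_T(U,V)\neq\emptyset$ for all nonempty open sets $U,V$.

\begin{definition}
A vector $x$ is \emph{disjoint hypercyclic} for $\{T^j:j\in J\}$ if, given nonempty open sets $V_j$ ($j\in J$), there is $m\in\N$ with $T^{jm}x\in V_j$ for all $j\in J$. The family is disjoint hypercyclic if it has such a vector.
\end{definition}

Fix $1\le p\le 2$. We realize $\ell_p$ as $\ell_p(\Z)$, with unit vectors $(e_n)_{n\in\Z}$, and let $P_N$ be the coordinate projection onto $E_N:=\operatorname{span}\{e_n:|n|\le N\}$. The bilinear form
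\[
\ip xy:=\sum_{n\in\Z}x(n)\,y(-n)
\]
is symmetric and nondegenerate, and $|\ip xy|\le\|x\|_2\|y\|_2\le\|x\|\,\|y\|$.

\begin{definition}
An operator $T$ on $\ell_p$ is \emph{symmetric} if $\ip{Tx}y=\ip x{Ty}$ for all $x,y\in\ell_p$.
\end{definition}

For instance, $P_N$ is symmetric. So is $u\otimes v+v\otimes u$, where $u\otimes v$ denotes the operator $x\mapsto\ip xv u$, whose norm is at most $\|u\|\,\|v\|$.

\begin{proposition}\label{obstruction}
No symmetric operator is weakly mixing.
\end{proposition}

\begin{proof}
If $T$ is symmetric, the continuous functional $(u,v)\mapsto\ip uy-\ip xv$ vanishes on the orbit of $(x,y)$ under $T\oplus T$. Were this orbit dense, the functional would be zero. Then $x=y=0$, which is absurd.
\end{proof}

Let $\Sym$ be the set of symmetric operators of norm at most $2$, with the metric $\sum_n2^{-|n|}\|(T-T')e_n\|$. Since the norms are uniformly bounded, convergence in $\Sym$ is pointwise convergence, and every Cauchy sequence converges pointwise. Symmetry and the norm bound pass to the limit, so $\Sym$ is complete. The inequality
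\[
\|Tx-T'x'\|\le\|(T-T')x\|+2\|x-x'\|
\]
shows that $(T,x)\mapsto Tx$ is continuous on $\Sym\times\ell_p$. Hence so is $(T,x)\mapsto T^nx$ for every $n$.

\section{Disjoint hypercyclic powers and symmetric operators}\label{powers}

In this section we prove Cardeccia's characterization. We state it together with its two halves, prove the easy half, and then turn to the existence of the examples.

\begin{definition}
A set of integers is \emph{Sidon} if the sum $j+j'$ of two of its elements, possibly equal, determines the unordered pair $\{j,j'\}$.
\end{definition}

\begin{theorem}[Cardeccia]\label{main}
For a finite set $J\subseteq\N$, the following are equivalent.
\begin{enumerate}
\item $J\cup\{0\}$ is Sidon.
\item Some operator $T$ on $\ell_1$ is not weakly mixing and has $\{T^j:j\in J\}$ disjoint hypercyclic.
\end{enumerate}
\end{theorem}

The two implications are contained in the next two theorems, which are also in \cite{Car24} (the second one for $p=1$).

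\begin{theorem}\label{necessity}
Let $T$ be an operator on a separable Fr\'echet space. If $\{T^j:j\in J\}$ is disjoint hypercyclic and $J\cup\{0\}$ is not Sidon, then $T$ is weakly mixing.
\end{theorem}

\begin{theorem}\label{existence}
Let $1\le p\le2$. There are a non weakly mixing operator $T$ on $\ell_p$ and a vector $x$ that is disjoint hypercyclic for $\{T^j:j\in J\}$ whenever $J$ is finite and $J\cup\{0\}$ is Sidon.
\end{theorem}

The Sidon property can be tested on finite subsets, so these theorems also give the version of Theorem \ref{main} for infinite sets stated in \cite{Car24}.

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $x$ be a disjoint hypercyclic vector. It is hypercyclic for $T$, so every $T^k$ has dense range. As $T^k$ commutes with the powers of $T$, every $T^kx$ is disjoint hypercyclic too. Thus the disjoint hypercyclic vectors are dense.

Let $U_1,U_2,V_1,V_2$ be nonempty open sets. Applying Birkhoff's theorem twice, choose $k,l$ such that $U:=U_1\cap T^{-k}(U_2)\cap T^{-l}(V_1)$ is nonempty. The open set $V:=T^{-k-l}(V_2)$ is nonempty as well.

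Since $J_0$ is not Sidon, it contains elements $a<b\le c<d$ with $b-a=d-c$. Take a disjoint hypercyclic vector $y\in U$, and then $m\in\N$ with
\[
T^{am}y,\ T^{bm}y,\ T^{cm}y\in U\qquad\text{and}\qquad T^{dm}y\in V.
\]
(If $a=0$, the first condition holds because $y\in U$.) Put $n:=(b-a)m+l$. Then $T^n$ maps $T^{am}y\in U_1$ to $T^{bm+l}y\in V_1$, and it maps $T^{cm+k}y\in U_2$ to $T^{dm+k+l}y\in V_2$. Hence $n\in N_T(U_1,V_1)\cap N_T(U_2,V_2)$, and $T\oplus T$ is hypercyclic.
\end{proof}

Theorem \ref{existence} rests on the following lemma. To motivate its proof, note that along an orbit $x_k=T^kx_0$ of a symmetric operator, $\ip{x_k}{x_l}$ depends only on $k+l$. The Sidon property lets us write down a finite sequence with this feature that passes near prescribed points at the times $jm$. We then check that it is almost an orbit of a symmetric operator, and remove the error.

\begin{lemma}\label{key}
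Suppose that $J_0$ is Sidon. Let $A=P_NAP_N$ be a symmetric operator with $\|A\|<2$, and let $v_j\in E_N$ for $j\in J_0$. Then there are $T_m\in\Sym$ and $z_m\in\ell_p$, defined for all large $m$, such that as $m\to\infty$
\[
T_m\to A\ \text{ in }\Sym\qquad\text{and}\qquad T_m^{jm}z_m\to v_j\ \text{ for every }j\in J_0.
\]
\end{lemma}

\begin{proof}
Put $\alpha:=\max\{1,\|A\|\}$, fix $\lambda\in(\alpha,2)$ and let $\theta:=\alpha/\lambda<1$. Let $m>N$ and $L:=m\max J$. The objects defined below depend on $m$, but the constants implied by $O(\cdot)$ depend only on $J$, $A$, $\lambda$ and the $v_j$.

Write each integer $k\in[0,L]$ as $k=j_km+i_k$, where $j_k$ is the largest $j\in J_0$ with $jm\le k$, and set
\[
y_k:=A^{i_k}v_{j_k},\qquad w_k:=\frac{\lambda^{i_k}}m,\qquad f_k:=e_{m+k},\qquad f'_k:=e_{-m-k}.
\]
So $y_k\in E_N$ follows $A$, except that it restarts from $v_j$ at time $jm$. We have
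\[
\ip{f_k}{f'_l}=\delta_{kl},\qquad \ip{f_k}{f_l}=\ip{f'_k}{f'_l}=0,\qquad \ip{f_k}{y}=\ip{f'_k}{y}=0\quad(y\in E_N).
\]

\textbf{First step: the sequence.} For integers $s\ge0$ and $0\le i<m$ define
\[
h(sm+i):=\begin{cases}\ip{A^iv_j}{v_{j'}}&\text{if } s=j+j'\text{ with }j,j'\in J_0,\\ 0&\text{if }s\notin J_0+J_0.\end{cases}
\]
This is unambiguous because $J_0$ is Sidon and $A$ is symmetric. For $0\le k,l\le L$ let
\[
d_{kl}=d_{lk}:=\frac{h(k+l)-\ip{y_k}{y_l}}{w_kw_l}.
\]
With $i:=i_k+i_l$ we have $k+l=(j_k+j_l)m+i$ and $\ip{y_k}{y_l}=\ip{A^iv_{j_k}}{v_{j_l}}$. If $i<m$, this gives $d_{kl}=0$. If $i\ge m$, the numerator is $O(\alpha^m+\alpha^i)=O(\alpha^i)$ and the denominator is $\lambda^i/m^2$. In both cases $d_{kl}=O(m^2\theta^m)$. Now put
\[
g_k:=\frac12\sum_{l=0}^Ld_{kl}f'_l,\qquad x_k:=y_k+w_k(f_k+g_k)\qquad(0\le k\le L).
\]
Then $\|g_k\|=O(m^3\theta^m)$ and
\begin{equation}\label{hankel}
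\ip{x_k}{x_l}=\ip{y_k}{y_l}+w_kw_ld_{kl}=h(k+l).
\end{equation}
Moreover, for every $j\in J_0$,
\begin{equation}\label{targets}
x_{jm}=v_j+\frac1m(f_{jm}+g_{jm})\longrightarrow v_j\qquad(m\to\infty).
\end{equation}

\textbf{Second step: it is almost an orbit.} From now on the indices $k,l$ run over $0,\dots,L-1$. Consider the symmetric operator
\[
B:=A+\sum_k\frac{w_{k+1}}{w_k}\,\bigl(f_{k+1}\otimes f'_k+f'_k\otimes f_{k+1}\bigr).
\]
It consists of $A$ and of two weighted shifts, $f_k\mapsto\frac{w_{k+1}}{w_k}f_{k+1}$ and $f'_{k+1}\mapsto\frac{w_{k+1}}{w_k}f'_k$, acting on three disjoint sets of coordinates. As $w_{k+1}\le\lambda w_k$, we get $\|B\|\le\lambda$. The relative errors are
\[
r_k:=\frac{x_{k+1}-Bx_k}{w_k}=\frac{y_{k+1}-Ay_k}{w_k}+\frac{w_{k+1}}{w_k}\,g_{k+1}-Bg_k.
\]
The first term on the right vanishes unless $k+1=jm$ for some $j\in J$. In that case $y_{k+1}=v_j$ and $i_k\ge m-1$, so its norm is $O(m\theta^{i_k})=O(m\theta^m)$. Therefore $\|r_k\|=O(m^3\theta^m)$.

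\textbf{Final step: removing the error.} Let $u_l:=x_l/w_l$, so that $\|u_l\|=O(m)$ and $\ip{u_l}{f'_k}=\delta_{kl}$. By \eqref{hankel} and the symmetry of $B$, the numbers
\[
c_{kl}:=\ip{r_k}{u_l}=\frac{h(k+l+1)-\ip{Bx_k}{x_l}}{w_kw_l}
\]
satisfy $c_{kl}=c_{lk}$. Hence the equations $Ru_l=r_l$ have a symmetric solution, given by a standard formula of linear algebra:
\[
R:=\sum_k\bigl(r_k\otimes f'_k+f'_k\otimes r_k\bigr)-\sum_{k,l}c_{kl}\,f'_k\otimes f'_l.
\]
Indeed, $R$ is symmetric because $(c_{kl})$ is, and $Ru_l=r_l+\sum_kc_{kl}f'_k-\sum_kc_{kl}f'_k=r_l$. There are $O(m^2)$ terms in $R$, each of norm $O(m^4\theta^m)$, so $\|R\|\to0$.

Let $T_m:=B+R$ and $z_m:=x_0$. Since $\|B\|\le\lambda<2$, we have $T_m\in\Sym$ for large $m$. Since $Be_n=Ae_n$ for $|n|<m$, we have $T_m\to A$ in $\Sym$. Finally, $T_mx_k=Bx_k+w_kr_k=x_{k+1}$ for all $k<L$. Thus $T_m^{jm}z_m=x_{jm}$ for $j\in J_0$, and \eqref{targets} completes the proof.
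\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Fix a countable base of nonempty open subsets of $\ell_p$. For each $J$ with $J_0$ Sidon and each family $(V_j)_{j\in J}$ of basic sets, consider the open set
\[
G:=\bigcup_{m\in\N}\bigl\{(T,x)\in\Sym\times\ell_p:\ T^{jm}x\in V_j\text{ for all }j\in J\bigr\}.
\]
We claim that $G$ is dense. Let $\mathcal U\subseteq\Sym$ and $V_0\subseteq\ell_p$ be nonempty and open, and take $S\in\mathcal U$. The operators $(1-\frac1N)P_NSP_N$ are symmetric, have norm less than $2$ and tend to $S$ pointwise. So for $N$ large, $A:=(1-\frac1N)P_NSP_N$ lies in $\mathcal U$ and there are vectors $v_j\in V_j\cap E_N$ for all $j\in J_0$. Take $T_m$ and $z_m$ from Lemma \ref{key}, and note that $z_m\to v_0$ by the case $j=0$. For large $m$ the pair $(T_m,z_m)$ lies in $G\cap(\mathcal U\times V_0)$, which proves the claim.

There are countably many sets $G$, so by Baire's theorem their intersection is a dense $G_\delta$ subset of $\Sym\times\ell_p$. Let $(T,x)$ belong to it. Then $x$ is disjoint hypercyclic for $\{T^j:j\in J\}$ whenever $J_0$ is Sidon, and $T$ is not weakly mixing by Proposition \ref{obstruction}.
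\end{proof}

\begin{remark}
The Sidon property was used only to define $h$, and symmetric operators show directly why it is needed. If $a+d=b+c$ and $T$ is symmetric, then $\ip{T^{am}x}{T^{dm}x}=\ip{T^{bm}x}{T^{cm}x}$ for all $x$ and $m$. Each nontrivial additive relation in $J_0$ thus confines the tuples $(T^{jm}x)_{j\in J}$ to a proper closed set.
\end{remark}

\end{document}
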